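\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{corol}[theo]{Corollary}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\genus}{\operatorname{genus}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\cS}{\mathcal{S}}

\title{Finite type invariants and the volume spectrum of hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a knot $K_0$ and an integer $n$. Consider the hyperbolic knots that are S-equivalent to $K_0$ and share with it the finite type invariants of order $\leq n$ and the Kontsevich integral up to $n$ loops. We show that their volumes approximate all sufficiently large real numbers to any given accuracy, and that this is so in each genus $g\geq\max\{1,\genus(K_0)\}$. We also show that, on hyperbolic knots of bounded volume, finitely many finite type invariants determine all the others. Large volume is therefore forced: every hyperbolic knot whose first non-trivial finite type invariant has high order has large volume.
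\end{abstract}

\maketitle

\section{Introduction}

For a knot $K\subset S^3$ we write $\Delta_K(t)$ for the Alexander polynomial and, when $K$ is hyperbolic, $\vol(K)$ for the volume of $S^3\setminus K$. Knots are oriented, and finite type invariants take rational values unless we say otherwise. The colored Jones function, normalized to be $1$ on the unknot, and its diagonals are
$$J_K(h,d)=\sum_{0\leq j\leq i}a_{ij}h^id^j,\qquad D^{(k)}_K(x)=\sum_{j\geq0}a_{j+k,\,j}\,x^j .$$
The coefficient $a_{ij}$ is a finite type invariant of order $\leq i$, and $D_K^{(0)}$ carries the same information as $\Delta_K(t)$ \cite{bg}.

Kalfagianni \cite{kal} proved that for each $n$ some hyperbolic knot $K$ has $\Delta_K(t)=1$, trivial finite type invariants of order $<2n-1$, $\vol(K)>n$ and $\genus(K)>n/6$. Parts of this statement have since been extended. Silver and Whitten \cite{sw} found hyperbolic knots of arbitrarily large volume with the Alexander invariants of any given knot; they note that many of their results also follow from Kawauchi's imitation theory. Related realization theorems are due to Stoimenow \cite{sto} and Friedl \cite{fr}. Knots of fixed genus and unbounded volume were constructed by Brittenham \cite{br}, and fibered ones with a fixed Seifert form by Baker, Futer, Purcell and Schleimer \cite{bfps}. These results concern abelian invariants, and so only the first diagonal of $J_K$. Our main theorem handles any finite number of diagonals.

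\begin{corol}\label{cor:diagonals}
For every $n$ there are hyperbolic knots $K$ of genus one and arbitrarily large volume for which $D_K^{(0)},\dots,D_K^{(n)}$ are those of the unknot.
\end{corol}

The diagonals are specializations of the loop expansion of the Kontsevich integral. We write $Z_\ell(K)$ for the $\ell$-loop part (see Section 2). Like the Alexander polynomial, which is equivalent to $Z_1(K)$, each $Z_\ell(K)$ involves invariants of unbounded order. The following theorem extends all four parts of the theorem of \cite{kal}. The unknot is replaced by any knot, one loop by $n$ loops, and the lower bounds on volume and genus by prescribed values.

\begin{theo}\label{theo:main}
Let $K_0$ be a knot, let $n\geq1$ and $g\geq\max\{1,\genus(K_0)\}$ be integers, and let $\varepsilon>0$. There is a number $V_0$ such that for every real $V\geq V_0$ there is a hyperbolic knot $K$ with the following properties.
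\begin{enumerate}
\item[(a)] $K$ is S-equivalent to $K_0$. In particular $\Delta_K(t)=\Delta_{K_0}(t)$.
\item[(b)] $K$ and $K_0$ have the same finite type invariants of order $\leq n$, with values in any abelian group, and $Z_\ell(K)=Z_\ell(K_0)$ for all $\ell\leq n$.
\item[(c)] $|\vol(K)-V|<\varepsilon$.
\item[(d)] $\genus(K)=g$.
\end{enumerate}
\end{theo}

Theorem \ref{theo:main}, like its predecessors, produces examples. Our second theorem applies to all hyperbolic knots. Let $v_3\approx1.01494$ be the volume of the regular ideal tetrahedron.

\begin{theo}\label{theo:finite}
Let $V>0$, and let $\mathcal K_V$ be the set of hyperbolic knots of volume at most $V$.
\begin{enumerate}
\item[(a)] Every set $\cS$ of finite type invariants has a finite subset $\cS_0$ such that two knots in $\mathcal K_V$ that agree on $\cS_0$ agree on $\cS$.
\item[(b)] If $d\geq 2V/v_3$, then any $d$ finite type invariants satisfy a non-trivial polynomial relation on $\mathcal K_V$.
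\end{enumerate}
\end{theo}

The proof also shows that large volume is not a special feature of the examples in \cite{kal}. It is forced as soon as the first non-trivial invariant has high order.

\begin{corol}\label{cor:forced}
Given a knot $K_0$, a number $V$ and a set $\cS$ of finite type invariants, there is an $n$ with the following property. Every hyperbolic knot that agrees with $K_0$ on the members of $\cS$ of order $\leq n$, but not on all of $\cS$, has volume greater than $V$.
\end{corol}

For example, there is an $n=n(V)$ such that every hyperbolic knot whose Jones polynomial is congruent to $1$ modulo $(t-1)^{n+1}$, but is not equal to $1$, has volume greater than $V$. Such knots exist for all $n$, even among alternating knots \cite{sta}.

As in \cite{kal} and \cite{sw}, the knots of Theorem \ref{theo:main} come from long Dehn fillings of a hyperbolic link. H.~Murakami \cite{mu} used Brunnian links in the same way for closed manifolds. We obtain our links from a theorem of Kawauchi \cite{kaw}, and we adjust their volumes by cutting and pasting along thrice-punctured spheres \cite{ad1}. Theorem \ref{theo:finite} develops the observation of Dean \cite{de} and Trapp \cite{tr} that finite type invariants are polynomial on twist sequences. We combine the J{\o}rgensen--Thurston theory with the rational surgery formula of Bar-Natan and Lawrence \cite{bl} and Hilbert's basis theorem.

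Section 2 states the results we quote and proves a lemma on twisting. Theorems \ref{theo:main} and \ref{theo:finite} are proved in Sections 3 and 4. Section 5 discusses their sharpness and what remains open.

\section{Preliminaries}

All 3-manifolds are compact, connected and oriented. A manifold whose boundary consists of tori is \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. A manifold is \emph{simple} if it is irreducible, its boundary is incompressible, and all its incompressible tori and properly embedded incompressible annuli are boundary parallel.

\begin{theo}[{Kawauchi \cite[Theorem 1.1]{kaw}}]\label{theo:kaw}
Let $T$ be a non-empty properly embedded compact 1-manifold in a 3-manifold $M$, meeting each sphere in $\partial M$ in at least three points. There is a properly embedded 1-manifold $T^*\subset M$, with a bijection $a\mapsto a^*$ between the components of $T$ and those of $T^*$, such that:
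\begin{enumerate}
\item[(a)] the exterior of $T^*$ is simple;
\item[(b)] for each component $a$ of $T$, some diffeomorphism $f_a$ of $M$ that is the identity on $\partial M$ takes $T^*\setminus a^*$ to $T\setminus a$, respecting the bijection.
\end{enumerate}
\end{theo}

Kawauchi calls $T^*$ an almost identical imitation of $T$. He proves that its exterior is hyperbolic with totally geodesic non-torus boundary, which implies (a).

\begin{theo}[{Thurston, J{\o}rgensen; \cite[Chapters 5, 6]{th1}, \cite[Chapter E]{bp}}]\label{theo:jt}
\leavevmode
\begin{enumerate}
\item[(a)] Fix some boundary tori of a hyperbolic manifold $W$. If finitely many slopes are excluded on each, then all Dehn fillings of these tori are hyperbolic, of volume less than $\vol(W)$. The volume tends to $\vol(W)$ as the slopes tend to infinity.
\item[(b)] Every sequence of hyperbolic manifolds of volume $\leq V$ has a subsequence obtained from a single hyperbolic manifold of volume $\leq V$ by filling a fixed, possibly empty, set of boundary tori along slopes that tend to infinity.
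\end{enumerate}
\end{theo}

\begin{theo}[Adams \cite{ad1,ad2}]\label{theo:adams}
\leavevmode
\begin{enumerate}
\item[(a)] Let a pair of pants $P$ be properly and incompressibly embedded in each of two hyperbolic manifolds $W$ and $W'$. Cut both along $P$, and glue the positive copy of $P$ in each to the negative copy in the other. The result is hyperbolic, of volume $\vol(W)+\vol(W')$.
\item[(b)] A hyperbolic manifold with $N$ cusps has volume at least $Nv_3$.
\end{enumerate}
\end{theo}

\begin{theo}[{Gabai \cite[Corollary 2.4]{ga}}]\label{theo:gabai}
Let $F$ be a Thurston norm minimizing surface in a hyperbolic manifold $W$, disjoint from a boundary torus $T$. With at most one exceptional slope, $F$ remains norm minimizing when $T$ is filled.
\end{theo}

We turn to the Kontsevich integral; see \cite{bn,bgrt,gr} for background. Let $Z(K)$ be the integral of the zero-framed knot $K$, regarded through the Poincar\'e--Birkhoff--Witt (PBW) isomorphism as a series of uni-trivalent diagrams. Every finite type invariant is a linear function of finitely many coefficients of $Z(K)$. The logarithm of $Z(K)$ with respect to disjoint union is a series of connected diagrams, and $Z_\ell(K)$ is the part with first Betti number $\ell$. One has $Z_0(K)=0$. We write $\nu$ for the integral of the unknot and $\vartheta$ for an isolated chord.

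For integer coefficients the next theorem is the surgery formula of \cite{lmo,bgrt}. The rational case is \cite[Theorem 1]{bl}, in the form that allows a component on which no surgery is done (see the remark following that theorem).

\begin{theo}\label{theo:surgery}
Let $k\cup L$ be a link in $S^3$. Give the components $x_i$ of $L$ reduced coefficients $p_i/q_i$ with $q_i>0$, and let $\Lambda$ be the linking matrix of $L$ with these numbers on the diagonal. Suppose that surgery on $L$ yields $S^3$. The Kontsevich integral of the image of $k$, with the framing induced by the zero framing of $k$, is computed as follows.
\begin{enumerate}
\item[(1)] In the integral of the zero-framed link $k\cup L$, multiply the component $x_i$ by $\nu\exp(p_i\vartheta/2q_i)\,U(1/q_i)$. Here $U(b)$ is a universal series whose coefficients are polynomials in $b$, and $U(1)=1$.
\item[(2)] Apply the PBW isomorphism. The result has the form $G\sqcup\exp(\frac12\sum\Lambda_{ij}s_{ij})$, where $s_{ij}$ is the strut with ends labelled $x_i,x_j$ and $G$ contains no such struts.
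\item[(3)] Glue all the $x$-legs of $G$ in pairs in all possible ways, with weight $-(\Lambda^{-1})_{ij}$ for a pair labelled $x_i,x_j$. Discard the diagrams that have a closed component.
\end{enumerate}
\end{theo}

An \emph{$x$-leg} is a leg labelled by a component of $L$. In the notation of \cite{bl}, $U(b)=\chi\hat\Omega_x(\Omega_x^{-1}\Omega_{bx})$. The signature and Dedekind symbol corrections that appear there consist of closed diagrams, so step (3) removes them.

The following notion takes the place of the $n$-trivializers used in \cite{kal}.

\begin{defi}\label{defi:system}
Let $F$ be a Seifert surface for $K_0$. An \emph{$m$-system} for $F$ is a link $L\subset S^3\setminus F$ that is trivial in $S^3$ and has $m$ distinguished components $C_1,\dots,C_m$, such that each $L\setminus C_i$ lies in a 3-ball disjoint from $F$.
\end{defi}

Let $\rr=(r_C)$ assign an integer to each component $C$ of $L$. Surgery on $L$ with coefficients $1/r_C$ gives $S^3$ again. We write $K_0(\rr)$ and $F(\rr)$ for the images of $K_0$ and $F$. If some $r_{C_i}$ is zero, the surgery takes place in a ball disjoint from $K_0$, and so $K_0(\rr)=K_0$.

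\begin{lem}\label{lem:twisting}
Let $L$ be an $m$-system for $F$ with $m\geq3$. For every $\rr$:
\begin{enumerate}
\item[(a)] $F(\rr)$ and $F$ have the same Seifert form;
\item[(b)] $K_0(\rr)$ and $K_0$ have the same finite type invariants of order $<m$, with values in any abelian group;
\item[(c)] $Z_\ell(K_0(\rr))=Z_\ell(K_0)$ whenever $3(\ell-1)<m$.
\end{enumerate}
\end{lem}

\begin{proof}
Each component of $L$ lies in a ball disjoint from $F$, so it has linking number zero with every curve on $F$. This gives (a).

For $S\subset\{1,\dots,m\}$, let $\rr^S$ be obtained from $\rr$ by setting $r_{C_i}=0$ for $i\in S$. As formal sums of knots,
\begin{equation}\label{eq:alt}
K_0(\rr)-K_0=\sum_S(-1)^{|S|}K_0(\rr^S).
\end{equation}
The components of $L$ bound disjoint discs, and the surgery inserts full twists in $K_0$ inside disjoint balls around these discs. Full twists can be undone by crossing changes. Hence, in each ball, the twisted tangle minus the untwisted one is a signed sum of tangles with one double point. The right side of \eqref{eq:alt} is therefore a signed sum of knots with $m$ double points, which gives (b).

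For (c) we count Euler characteristics, in the spirit of \cite{gr}. Replace each component $C$ of $L$ by $|r_C|$ untwisted parallel copies, each framed by the sign of $r_C$. Surgery on the resulting link $L'$ also produces $K_0(\rr)$. The linking matrix of $L'$ is diagonal with entries $\pm1$, and all linking numbers with $K_0$ vanish.

Write $K_0\cup L'$ as the closure of a framed string link $\sigma$. The series in step (1) of Theorem \ref{theo:surgery} is represented by the product of the integral of $\sigma$, a cable of $\nu$, and a copy of $\nu$ on each strand of $L'$ \cite{bgrt}. Apply the PBW isomorphism and let $A$ be the logarithm of the result. This is a series of connected diagrams. Deleting strands of $\sigma$ deletes from $A$ the diagrams with legs on those strands.

We claim that, apart from the framing struts $\pm\frac12s_{ii}$, the series $A$ contains no tree with exactly one or two $x$-legs. Such a tree would already appear for a sublink consisting of $K_0$ and at most two components of $L'$. Since $m\geq3$, that sublink is the split union of $K_0$ and a trivial link. So all Milnor invariants of the corresponding zero-framed string link vanish. By Habegger and Masbaum \cite[Theorem 6.1]{hm}, the integral of a string link with vanishing Milnor invariants is $1$ modulo diagrams with loops. The factors built from $\nu$ contribute no trees, and the only trees contributed by the framings are the struts. This proves the claim.

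Let $D$ be a diagram in $A$, other than a framing strut, with $u(D)\geq1$ $x$-legs. Set $w(D)=2b_1(D)-2+u(D)$. If $D$ is a tree, then $u(D)\geq3$ by the claim, and otherwise $w(D)\geq u(D)$. In both cases $u(D)\leq3w(D)$.

Gluing an exponential gives the exponential of the connected gluings. Thus $Z_\ell(K_0(\rr))$ is a sum of terms of two kinds: diagrams of $A$ without $x$-legs, and connected non-closed diagrams with $b_1=\ell$ obtained by pairing the $x$-legs of some diagrams $D_1,\dots,D_k$ as above. For a term of the second kind, the Euler characteristic gives $\sum w(D_j)=2(\ell-1)$. Hence at most $3(\ell-1)<m$ pairs of legs are glued, and the two legs of a pair have the same label.

So for each term $\tau$, of either kind, the set $I(\tau)$ of indices $i$ such that $\tau$ involves no copy of $C_i$ is non-empty. The series $Z_\ell(K_0(\rr^S))$ is the sum of the terms with $S\subset I(\tau)$. When $Z_\ell$ is applied to the right side of \eqref{eq:alt}, the term $\tau$ therefore has coefficient $\sum_{S\subset I(\tau)}(-1)^{|S|}=0$. This proves (c).
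\end{proof}

\section{Brunnian twisting and prescribed volume}

\subsection{From links to knots}

We first deduce Theorem \ref{theo:main} from the following statement about links.

\begin{theo}\label{theo:links}
Let $F$ be a Seifert surface of positive genus for $K_0$, let $m\geq3$ and let $\varepsilon>0$. There is a $V_0$ such that for every $V\geq V_0$ there are an $m$-system $L$ for $F$, a sublink $L_0\subset L\setminus(C_1\cup\dots\cup C_m)$ and an integer $s$ with the following property. The manifold $W$ obtained from the exterior of $K_0\cup L$ by $1/s$-filling on each component of $L_0$ is hyperbolic, and $|\vol(W)-V|<\varepsilon$.
\end{theo}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Suppose first that $g=\max\{1,\genus(K_0)\}$. Choose a Seifert surface $F$ of genus $g$ for $K_0$, and apply Theorem \ref{theo:links} with $m=3n$. Fill the boundary tori of $W$ that belong to $L\setminus L_0$, one at a time, along slopes $1/r_C$. By Theorem \ref{theo:jt}(a), if each $r_C$ is large enough when its turn comes, every intermediate manifold is hyperbolic with volume within $\varepsilon$ of $V$. The last one is the exterior of a knot $K=K_0(\rr)$, so (c) holds. Parts (a) and (b) follow from Lemma \ref{lem:twisting}.

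The knot $K$ is non-trivial and bounds the surface $F(\rr)$ of genus $g$. If $g=1$, this gives (d). If $g\geq2$, then $g=\genus(K_0)$, and we claim that $F$ is norm minimizing in $W$. Indeed, filling the tori of $L\setminus L_0$ along their meridians gives the exterior of $K_0$, because $C_1$ is not in $L_0$. The norm of a class with zero boundary on the filled tori does not increase under filling. So $[F]$ has norm at least $2g-1=-\chi(F)$ in $W$, as claimed. By Theorem \ref{theo:gabai} we can keep $F$ norm minimizing by avoiding one more slope at each step. Then $\genus(K)=g$.

Now let $g$ be arbitrary. The first case, applied to the unknot, gives a genus one knot $K_1$. It comes from a $3n$-system for a Seifert surface $F_1$ of the unknot. The same link is a $3n$-system for the boundary connected sum of $F_1$ with a Seifert surface of any knot $K'$, if the sum is formed in a small ball. By Lemma \ref{lem:twisting}, the knots $K'\#K_1$ and $K'$ are related as in (a) and (b). Hence the connected sum of $K_0$ with $g-\genus(K_0)$ copies of $K_1$ satisfies (a) and (b). It has genus $g$, and we apply the first case to it.
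\end{proof}

\subsection{The hyperbolic pieces}

We will build $W$ from two hyperbolic manifolds, each containing a pair of pants. Both are recognized by the following standard argument.

\begin{lem}\label{lem:cut}
Let $W$ be a 3-manifold whose boundary consists of tori. Let $\Sigma\subset W$ be a non-empty properly embedded oriented surface with $\partial\Sigma$ essential in $\partial W$. Suppose that each component of $\Sigma$ has non-empty boundary and negative Euler characteristic. If cutting $W$ along $\Sigma$ gives a simple manifold $E$, then $\Sigma$ is incompressible and $W$ is hyperbolic.
\end{lem}

\begin{proof}
The surface $\partial E$ is made of two copies $\Sigma^\pm$ of $\Sigma$, together with annuli and tori from $\partial W$. None of these pieces is a disc, so $\Sigma^\pm$ is $\pi_1$-injective in $\partial E$, and hence in $E$. Thus $\Sigma$ is incompressible. Since $E$ is irreducible, so is $W$.

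Let $T$ be an incompressible torus in $W$, isotoped to meet $\Sigma$ in as few curves as possible. If $T$ misses $\Sigma$, it is parallel to a torus of $\partial E$, and such a torus lies in $\partial W$. Otherwise $\Sigma$ cuts $T$ into incompressible annuli, each of which is parallel to an annulus $A'\subset\partial E$. By minimality, $A'$ is not contained in $\Sigma^\pm$. It also cannot contain a component of $\Sigma^\pm$. So $A'$ consists of one annulus of $\partial W$ and collars of two boundary curves of $\Sigma^\pm$. It follows that $T$ is homotopic into $\partial W$, and is therefore boundary parallel \cite{wa}.

If $W$ were Seifert fibered, $\Sigma$ would be horizontal. Then $E$ would be an $I$-bundle over a surface with boundary, which is not simple. So $W$ is hyperbolic, by Thurston's theorem for Haken manifolds \cite{th2}.
\end{proof}

\begin{lem}\label{lem:base}
Let $F\subset S^3$ be a Seifert surface of genus $g\geq1$ and let $m\geq3$. There are a pair of pants $P$ and knots $C_1,\dots,C_m$ in $S^3\setminus F$, all disjoint, such that:
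\begin{enumerate}
\item[(i)] the exterior of $F\cup P\cup C_1\cup\dots\cup C_m$ is simple;
\item[(ii)] for each $i$, the set $P\cup\bigcup_{j\neq i}C_j$ lies in a ball disjoint from $F$;
\item[(iii)] $P$ lies in a disc $D\subset S^3$, and the $C_i$ bound discs disjoint from $D$ and from each other. These discs may meet $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $P',C_1',\dots,C_m'$ satisfying (iii) inside a ball far from $F$. Write $F$ as a disc with $2g$ bands and $P'$ as a disc with two bands. Let $B_F$ and $B_P$ be ball neighborhoods of these two discs, chosen so that $M=S^3\setminus\operatorname{int}(B_F\cup B_P)$ meets $F\cup P'$ in the bands. Let $T\subset M$ consist of the cores of the bands and the $C_i'$. It meets the two spheres of $\partial M$ in $4g$ points and $4$ points, so Theorem \ref{theo:kaw} applies. Extend each $f_a$ by the identity to an orientation preserving diffeomorphism of $S^3$.

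After moving $T^*$ by $f_{C_1'}$, we may assume that $T^*$ contains the original cores of the bands. Let $C_1,\dots,C_m$ be its closed components. Make the bands of $F$ and $P'$ thin enough to miss the $C_i$, and put $P=P'$. The exterior in (i) is then homeomorphic to the exterior of $T^*$ in $M$, so it is simple.

The map $f_{C_i'}$ fixes $B_F\cup B_P$, preserves the cores, and takes $C_j$ to $C_j'$ for $j\neq i$. Pulling back the ball chosen at the start gives a ball that contains $B_P$, the cores of $P$ and these $C_j$, and that misses $B_F$ and the cores of $F$. If the bands are thin enough, this proves (ii).

Finally let $a$ be the core of a band of $F$. The map $f_a$ takes every $C_i$ to $C_i'$. It takes $P$ to a surface with the same disc and the same cores as $P$, so $f_a(P)$ differs from $P$ at most by full twists in the two bands. These twists are detected by the Seifert form, which $f_a$ preserves. Hence there are none, and $f_a(P)$ is isotopic to $P$ in a small neighborhood of the disc and cores. Since $P',C_1',\dots,C_m'$ satisfy (iii), so do $P,C_1,\dots,C_m$.
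\end{proof}

\begin{lem}\label{lem:block}
Let $P$ be a disc $D$ with two open discs removed. There is a knot $X$ in the interior of $P\times I$ that is unknotted in the ball $D\times I$ and whose exterior in $P\times I$ is simple.
\end{lem}

\begin{proof}
Apply Theorem \ref{theo:kaw} to $M=S^2\times I$, with $T$ made of three vertical arcs $a,b,c$ and a small unknot $X'$. After moving $T^*$ by $f_{X'}$, we may assume that $T^*=a\cup b\cup c\cup X$ for some knot $X$. Identify the exterior of $c$ with $D\times I$ and the exterior of $a\cup b\cup c$ with $P\times I$. The exterior of $X$ in $P\times I$ is then simple. The map $f_a$ preserves $c$ and takes $X$ to $X'$, so $X$ bounds a disc in the complement of $c$.
\end{proof}

\subsection{Assembling the pieces}

\begin{proof}[Proof of Theorem \ref{theo:links}]
Take $P,D,C_1,\dots,C_m$ from Lemma \ref{lem:base}, with $\partial D\subset\partial P$. Let $W_0$ be the exterior of the link $K_0\cup\partial P\cup C_1\cup\dots\cup C_m$. By Lemma \ref{lem:cut}, applied to $\Sigma=F\cup P$, the manifold $W_0$ is hyperbolic and $P$ is incompressible in it.

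Take $X$ from Lemma \ref{lem:block}, and let $W_1$ be its exterior in $P\times S^1$. By Lemma \ref{lem:cut}, $W_1$ is hyperbolic; let $v$ be its volume. We describe slopes on $X$ by its meridian and longitude in $D\times I$. By Theorem \ref{theo:jt}(a) we can fix $s$ so that the $1/s$-filling $W_1'$ of $W_1$ along $X$ is hyperbolic, of volume $v-\delta$ with $0<\delta<\varepsilon$. The surface $P$ is incompressible in $W_1$ and in $W_1'$, since a compression would produce a compressing disc for a boundary torus.

For $k\geq1$ choose a thin collar $D\times[0,k]$ of $D=D\times\{0\}$ in $S^3$. Let $X_i$ be a copy of $X$ in $P\times[i-1,i]$, and set
$$L=C_1\cup\dots\cup C_m\cup\partial P\cup X_1\cup\dots\cup X_k .$$
The link $\partial P$ lies in the disc $D$, and $X_i$ is unknotted in the interior of the ball $D\times[i-1,i]$. Together with Lemma \ref{lem:base}(iii), this shows that $L$ is trivial. By Lemma \ref{lem:base}(ii), $L$ is an $m$-system for $F$.

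For $0\leq j\leq k$ put $L_0=X_1\cup\dots\cup X_j$. The corresponding manifold $W$ is obtained by cutting $W_0$ along $P$ and inserting $j$ copies of $W_1'$ and $k-j$ copies of $W_1$, each cut along $P$. Applying Theorem \ref{theo:adams}(a) $k$ times, we find that $W$ is hyperbolic and
$$\vol(W)=\vol(W_0)+kv-j\delta .$$
Set $V_0=\vol(W_0)+v^2/\delta$. Given $V\geq V_0$, let $k$ be the least integer for which $e=\vol(W_0)+kv-V$ is non-negative. Then $k\geq v/\delta$, so $0\leq e<v\leq k\delta$. We may therefore take $j=\lfloor e/\delta\rfloor$, which gives $0\leq\vol(W)-V<\delta<\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diagonals}]
The $\mathfrak{sl}_2$ weight system of the $d$-dimensional representation, divided by $d$, sends a diagram with $u$ legs to a polynomial in $d$ of degree at most $u$ \cite{bg}. If the diagram has degree $i$, then $i-u$ is the sum of $b_1-1$ over its components. Since $Z_0=0$, the coefficients of $h^id^j$ with $i-j\leq n$ depend only on $Z_1,\dots,Z_{n+1}$. This remains true after dividing by the series of the unknot. Now apply Theorem \ref{theo:main} to the unknot, with $g=1$ and with $n+1$ in place of $n$.
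\end{proof}

\section{Knots of bounded volume}

\subsection{Surgery families}

Let $k\cup L'\cup L''$ be an oriented link in $S^3$, where $k$ is a knot and $L''$ carries fixed integer coefficients. Consider all choices of finite rational coefficients on $L'$ for which surgery on $L'\cup L''$ yields $S^3$. We call the set of resulting images of $k$ a \emph{surgery family}. Its \emph{rank} is the number of components of $L'$. A single knot is a family of rank zero.

\begin{lem}\label{lem:families}
The set $\mathcal K_V$ is contained in a finite union of surgery families, each of rank less than $V/v_3$.
\end{lem}

\begin{proof}
There are countably many families of rank less than $V/v_3$; enumerate them. If the lemma fails, we can choose $K_i\in\mathcal K_V$ outside the first $i$ families. To reach a contradiction, we show that a subsequence lies in a single family.

By Theorem \ref{theo:jt}(b), we may assume that the exteriors of the $K_i$ are obtained from one hyperbolic manifold $M$ by filling $c$ of its $c+1$ boundary tori along slopes tending to infinity, and that $\vol(M)\leq V$. By Theorem \ref{theo:adams}(b), $c<V/v_3$.

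Let $\mu_i$ be the meridian of $K_i$, viewed on the remaining torus of $M$. If the $\mu_i$ took infinitely many values, Theorem \ref{theo:jt}(a) would make $S^3$ hyperbolic. So, passing to a subsequence, we may assume that the oriented curve $\mu_i=\mu$ is independent of $i$, as is the orientation that $M$ inherits from $S^3$.

Fill $M$ along $\mu$ and along arbitrary slopes on the other $c$ tori. Call the cores $k$ and $L'$, and orient $k$ using $\mu$. The closed manifold so obtained is the result of integer surgery on a link $L''\subset S^3$. By general position we may regard $k\cup L'$ as a link in $S^3\setminus L''$. Each $K_i$ is now the image of $k$ under a surgery on $L'\cup L''$ with the given coefficients on $L''$. Since the slopes on $L'$ leave every finite set, their coefficients are finite for all large $i$. These $K_i$ lie in one family of rank $c$.
\end{proof}

For a non-empty family of rank $c$, let $\Lambda(a)$ be the linking matrix of $L'\cup L''$, with variables $a_1,\dots,a_c$ in the diagonal positions belonging to $L'$. Its determinant is non-zero at any coefficients that yield $S^3$. Put
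$$R=\Q\bigl[a_1,\dots,a_c,\ b_1,\dots,b_c,\ (\det\Lambda(a))^{-1}\bigr].$$
This is a finitely generated domain of transcendence degree $2c$ over $\Q$.

\begin{lem}\label{lem:poly}
For each finite type invariant $\phi$ there is an element $\hat\phi\in R$ with the following property. If a knot $K$ of the family is given by reduced coefficients $p_i/q_i$ on $L'$, with $q_i>0$, then $\phi(K)$ is the value of $\hat\phi$ at $a_i=p_i/q_i$, $b_i=1/q_i$.
\end{lem}

\begin{proof}
It suffices to treat the coefficients of $Z(K)$. We follow the steps of Theorem \ref{theo:surgery}. In each degree, the series of step (1) has coefficients that are polynomials in $a_i=p_i/q_i$ and $b_i=1/q_i$. The same holds for $G$, which is obtained from that series by the PBW isomorphism and multiplication by $\exp(-\frac12\sum\Lambda_{ij}s_{ij})$.

Consider a diagram of $G$ that contributes to degree $N$ in step (3). It has $2N$ vertices other than $x$-legs. Since it contains no strut $s_{ij}$, every $x$-leg is adjacent to one of these vertices, so there are at most $6N$ $x$-legs. Thus only finitely many diagrams contribute to degree $N$, with a bound that does not depend on the surgery coefficients. The gluing weights are entries of $-\Lambda(a)^{-1}$, which lie in $R$. So the coefficients of the framed integral of $K$ are given by elements of $R$.

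The induced framing is $f=-\lambda^T\Lambda(a)^{-1}\lambda$, where $\lambda$ is the vector of linking numbers of $k$ with $L'\cup L''$. This also lies in $R$. Multiplying by $\exp(-f\vartheta/2)$ gives $Z(K)$.
\end{proof}

\subsection{Proofs of the finiteness statements}

\begin{proof}[Proof of Theorem \ref{theo:finite} and Corollary \ref{cor:forced}]
Cover $\mathcal K_V$ by finitely many non-empty families as in Lemma \ref{lem:families}. Take two of them, possibly equal, with rings $R$ and $R'$. For $\phi\in\cS$, let $\hat\phi\in R$ and $\hat\phi'\in R'$ be given by Lemma \ref{lem:poly}. Consider the ideal
$$\bigl(\,\hat\phi\otimes1-1\otimes\hat\phi'\ :\ \phi\in\cS\,\bigr)\subset R\otimes_{\Q}R' .$$
The ring is Noetherian, so finitely many of the displayed elements generate this ideal. Let $\cS_0$ be the finite set of invariants that are used in this way for some pair of families.

Knots $K$ and $K'$ in the two families determine an evaluation homomorphism $R\otimes_{\Q}R'\to\Q$, which sends $\hat\phi\otimes1-1\otimes\hat\phi'$ to $\phi(K)-\phi(K')$. If $K$ and $K'$ agree on $\cS_0$, this homomorphism kills the generators, and hence the whole ideal. So $K$ and $K'$ agree on $\cS$. This proves (a).

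For Corollary \ref{cor:forced}, add the family $\{K_0\}$ to the cover before choosing $\cS_0$. Let $n$ bound the orders of the members of $\cS_0$. A knot in $\mathcal K_V$ that agrees with $K_0$ on the members of $\cS$ of order $\leq n$ then agrees with $K_0$ on all of $\cS$.

For (b), let $\phi_1,\dots,\phi_d$ be finite type invariants. Each ring $R$ has transcendence degree $2c<2V/v_3\leq d$, so $\hat\phi_1,\dots,\hat\phi_d$ satisfy a non-zero polynomial over $\Q$. The product of these polynomials over the finitely many families is the required relation.
\end{proof}

\section{Concluding discussion}

\subsection{Sharpness}
The range of $g$ in Theorem \ref{theo:main} cannot be enlarged when $\Delta_{K_0}$ has span $2\genus(K_0)$, and in particular when $K_0$ is the unknot. The number $V_0$ must depend on $\varepsilon$. Indeed, the set of hyperbolic volumes is well ordered \cite{th1}, so every half-line contains an open interval free of volumes.

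Stoimenow \cite{sto} bounded the least volume of a hyperbolic knot with a given Alexander polynomial in terms of the degree of the polynomial. Theorem \ref{theo:finite}(b) shows that any such bound must grow at least linearly. The Conway coefficients $c_2,\dots,c_{2d}$ can be prescribed arbitrarily, yet they satisfy a polynomial relation on $\mathcal K_V$ for $V=dv_3/2$. So some Conway polynomial of degree $\leq 2d$ is not realized by any hyperbolic knot of volume $\leq dv_3/2$.

\subsection{The volume conjecture}
Kashaev's conjecture \cite{kas,mm} implies that $J_K(h,d)$ determines $\vol(K)$ for hyperbolic $K$. It is shown in \cite{kal} that no truncation of $J_K$ does so for all hyperbolic knots. If the conjecture holds, then Theorem \ref{theo:finite}(a) shows that a truncation depending only on $V$ does determine the volume on $\mathcal K_V$. In that case, by Corollary \ref{cor:forced}, the number $V_0$ in Theorem \ref{theo:main} must also depend on $n$.

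One would like to say, with no proviso, that the least volume of a hyperbolic knot with trivial invariants of order $\leq n$ tends to infinity with $n$. By Corollary \ref{cor:forced}, this is equivalent to the assertion that finite type invariants distinguish every hyperbolic knot from the unknot. That assertion follows from Kashaev's conjecture, but we do not prove it. Our argument also gives no estimate for $n$ in terms of $V$.

\subsection{Fixing the Jones polynomial}
Corollary \ref{cor:forced} shows that the Jones polynomial can force the volume of an arbitrary hyperbolic knot to be large. We have not been able to decide whether it bounds the volume from above. Theorem \ref{theo:main} fixes any finite number of its Taylor coefficients at $t=1$, but not the polynomial itself. Kanenobu's infinite families with a common Jones polynomial \cite{kan} do not settle the question, since they arise by twisting along two fixed circles and so have bounded volume.

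\end{document}
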